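\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Enhanced dissipation and two-point correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a shear flow $(b(y),0)$ whose critical points have order at most $N$ dissipates a passive scalar at the rate $\nu^{(N+1)/(N+3)}$, under periodic, Dirichlet, or Neumann conditions. This is the theorem of Albritton, Beekie, and Novack. We also recover their Gevrey smoothing estimate, together with its endpoint. The proof adds one bounded term to the $L^2$ energy: the correlation of the solution with its translate by $h$, divided by $b(y+h)-b(y)$. It is self-contained and uses only one-variable calculus and Parseval's identity.
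\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A passive scalar carried by the shear flow $(b(y),0)$ and diffusing with diffusivity $\nu>0$ obeys
\begin{equation}\label{eq:full}
\p_t f+b(y)\p_x f-\nu\Delta f=0 .
\end{equation}
For small $\nu$, the dependence of $f$ on $x$ dies out long before the diffusive time $\nu^{-1}$. Albritton, Beekie, and Novack~\cite{ABN} proved this \emph{enhanced dissipation} at the sharp rate, with or without boundaries, by a quantitative version of H\"ormander's method~\cite{Hormander}. The purpose of this note is to derive their main theorems from one elementary identity.

The setting is that of~\cite{ABN}. Let $\Omega=\T\times D$, where $\T=\R/\Z$ and $D$ is either $\T$ or $(0,1)$. In the second case, $f$ satisfies homogeneous Dirichlet or Neumann conditions at $y=0,1$. The real profile $b\in C^\infty(\bar D)$ has finitely many critical points $y_1,\dots,y_M$, which may lie on the boundary, and each has a finite order $N_i\ge1$:
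\begin{equation}\label{eq:order}
b'(y_i)=\dots=b^{(N_i)}(y_i)=0,\qquad b^{(N_i+1)}(y_i)\ne0 .
\end{equation}
We write $N$ for the largest $N_i$, with $N=0$ if there are no critical points.

It is enough to study the equation without diffusion in $x$,
\begin{equation}\label{eq:pde}
\p_t f+b(y)\p_x f-\nu\p_{yy}f=0,\qquad f(\cdot,0)=f_{\rm in},
\end{equation}
because the contraction $e^{\nu t\p_{xx}}$ turns its solutions into those of~\eqref{eq:full}. As in~\cite{ABN}, solutions belong to $C([0,\infty);L^2(\Omega))\cap C^\infty(\bar\Omega\times(0,\infty))$. The $x$-average of $f$ does not feel the flow, so we assume that $\int_\T f_{\rm in}(x,y)\,dx=0$ for all $y$. The equation preserves this condition.

The following statements are Theorems~1.1 and~1.2 of~\cite{ABN}. Both hold for each of the three boundary conditions.

\begin{theorem}[Enhanced dissipation]\label{thm:decay}
There are positive constants $d_0=d_0(b)$ and $\nu_0=\nu_0(b)$ such that, whenever $0<\nu\le\nu_0$, solutions of~\eqref{eq:pde} obey
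\[
\|f(\cdot,t)\|_{L^2(\Omega)}\le\sqrt3\,\exp\Big(-d_0\,\nu^{\frac{N+1}{N+3}}\,t\Big)\|f_{\rm in}\|_{L^2(\Omega)},\qquad t\ge0 .
\]
\end{theorem}

\begin{theorem}[Gevrey smoothing in $x$]\label{thm:gevrey}
With the same constants, for $0<\nu\le\nu_0$ and every $p\ge\frac{N+3}{2}$,
\[
\Big\|\exp\Big(d_0\,\nu^{\frac{N+1}{N+3}}|\p_x|^{\frac1p}\,t\Big)f(\cdot,t)\Big\|_{L^2(\Omega)}\le\sqrt3\,\|f_{\rm in}\|_{L^2(\Omega)},\qquad t\ge0 .
\]
\end{theorem}

\begin{remark}[The endpoint]
In~\cite{ABN}, Theorem~\ref{thm:gevrey} is proved for $p>\frac{N+3}{2}$. The endpoint is known from the resolvent estimates of Wei~\cite{Wei} and of Coti Zelati and Gallay~\cite{CZG}. Our contribution is the proof.
\end{remark}

\begin{remark}[Generalizations]
The argument also allows a variable diffusivity, and profiles which change on the timescale $\nu^{-(N+1)/(N+3)}$ while keeping their critical points. Extensions of this kind were pointed out in~\cite{ABN}. Remark~\ref{rem:general} gives the precise hypotheses and the changes to the proof.
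\end{remark}

\subsection*{Sketch}
A Fourier mode $g(y,t)e^{ikx}$ of the solution satisfies $\p_tg+ikbg=\nu\p_{yy}g$. Fix a small length $h$. If $g$ varies appreciably over distances of order $h$, the energy identity already gives decay at the rate $\nu/h^2$. If it does not, the \emph{two-point correlation}
\[
w(y,t)=g(y+h,t)\,\overline{g(y,t)}
\]
is close to $|g|^2$, and so lies near the positive real axis. It cannot stay there, since the flow rotates it with angular velocity $-k\delta(y)$, where $\delta(y)=b(y+h)-b(y)$.

To measure the rotation, we differentiate
\[
\Phi=\int \chi\,\frac{h^{N+1}}{\delta}\,\Im w\,dy
\]
in time. Here $\chi$ cuts out an $O(h)$ neighborhood of the critical points and of the boundary. On its support $|\delta|\gtrsim h^{N+1}$, so that $|\Phi|\lesssim\|g\|_{L^2}^2$. Because we have divided by $\delta$, transport contributes exactly $-kh^{N+1}\int\chi\Re w\,dy$ to $d\Phi/dt$, which is roughly $-kh^{N+1}\|g\|_{L^2}^2$. The two rates $\nu/h^2$ and $kh^{N+1}$ agree when $h^{N+3}=\nu/k$. For this $h$ and a large constant $A$, the quantity $A\|g\|_{L^2}^2+\Phi$ decays at the desired rate.

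\subsection*{Comparison with other proofs}
The increment $b(y+h)-b(y)$ also arises in~\cite{ABN}, from commuting the flows of $\p_y$ and $\p_t+b\p_x$. There it is Taylor expanded, which leads to a hierarchy of brackets, Besov norms, and mollifiers. Dividing by the whole increment makes this hierarchy unnecessary.

Since $h^{-1}\Im w\to\Im(\bar g\,\p_yg)$ as $h\to0$, one may view $\Phi$ as a finite-difference version of the cross term in the hypocoercivity method~\cite{Villani,BCZ}. That cross term is unbounded on $L^2$. It has to be accompanied by further weighted terms, its evolution involves $\p_{yy}g$, and more work is needed to return from $H^1$ to $L^2$. By contrast, $\Phi$ is bounded on $L^2$, its derivative is controlled by $\|g\|_{L^2}$ and $\|\p_yg\|_{L^2}$, and it produces no boundary terms.

The shortest earlier proof that we know is the resolvent proof in~\cite{CZG}. It has three parts: Wei's quantitative Gearhart--Pr\"uss theorem~\cite{Wei}, a multiplier estimate at each point of the imaginary axis, and a study of the thickened level sets of $b$ which is uniform in the level. Our Proposition~\ref{prop:corr} is about as long as the second part, but it gives decay in time directly, so the first part is not needed. There is no spectral parameter, and hence no family of level sets. In place of the third part we use only that $|b'|$ is comparable to the modulus of a polynomial. On the other hand, the resolvent method covers rough profiles~\cite{Wei} and higher dimensions~\cite{CZG}, which we do not consider.

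\subsection*{Existing literature}
\emph{1. Enhanced dissipation.} The general theory goes back to Constantin, Kiselev, Ryzhik, and Zlato\v s~\cite{CKRZ}. On the torus, the rate in Theorem~\ref{thm:decay} was found by Bedrossian and Coti Zelati~\cite{BCZ}, with a logarithmic loss later removed in~\cite{Wei}. Its sharpness is due to Coti Zelati and Drivas~\cite{CZD}. Probabilistic proofs on the torus were given by Villringer~\cite{Villringer}, using Malliavin calculus, and by Gardner, Liss, and Mattingly~\cite{GLM}, using Girsanov's theorem. The latter paper also expresses the timescale through the increments of $b$. For nondegenerate critical points, hypocoercivity has been refined to treat time-dependent profiles~\cite{CobleHe} and decay along individual streamlines~\cite{He}.

\emph{2. Related devices.} Adding a bounded corrector to the $L^2$ energy is the strategy of H\'erau~\cite{Herau} and of Dolbeault, Mouhot, and Schmeiser~\cite{DMS} for kinetic equations. For Couette flow on the line, $\Phi$ is a multiple of $\int\sin(h\eta)|\hat g(\eta)|^2\,d\eta$. It is thus a relative of Alinhac's ghost weights~\cite{Alinhac}, as used near Couette flow in~\cite{BVW}; see also the energy method of~\cite{BHIW} in a channel. Two-point functions are a standard tool for random velocity fields, and are applied to stochastic shear flows in~\cite{CZHV}. Our treatment of the excluded set, by a distance cutoff and an $H^1$ inequality on thin sets, parallels~\cite{CZG}. We have not found the functional $\Phi$ in the literature. No result from these papers is used below.

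\section{Preliminaries}

We work on $[0,1]$ for all three boundary conditions. If $D=\T$ and $0$ is a critical point, we list both $0$ and $1$ among $y_1,\dots,y_M$. The norm of $L^2(0,1)$ is written $\|\cdot\|$. The constants in $\lesssim$, $\gtrsim$, and $\approx$ depend only on $b$.

Let $\rho(y)$ be the distance from $y$ to the set $\{0,1,y_1,\dots,y_M\}$. Then
\begin{equation}\label{eq:poly}
|b'(y)|\approx P(y):=\prod_{i=1}^M|y-y_i|^{N_i}\gtrsim\rho(y)^N,\qquad y\in[0,1],
\end{equation}
where $P=1$ if $M=0$. Indeed, by~\eqref{eq:order}, the quotient $|b'|/P$ extends to a continuous positive function on $[0,1]$. For the last inequality, note that each factor of $P$ is at least $\rho^N$, and that all factors except the one belonging to the nearest $y_i$ are $\gtrsim1$.

\begin{definition}[Shift, increment, and cutoff]\label{def:cutoff}
Let $L=6(M+1)$ and $0<h\le\frac1{2L}$. For a function $u$ on $[0,1]$, we write $\tau u(y)=u(y+h)$, $y\in[0,1-h]$. We set
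\[
\delta=\tau b-b,\qquad \chi=\min\big\{1,(\rho/h-2)_+\big\}.
\]
Thus $\chi=0$ where $\rho\le2h$, $\chi=1$ where $\rho\ge3h$, and $|\chi'|\le1/h$. The set $\{\chi<1\}$ has measure at most $Lh$. Integrals that involve a shifted function are taken over $(0,1-h)$.
\end{definition}

\begin{lemma}[The weight]\label{lem:weight}
There is a real Lipschitz function $m$ on $[0,1-h]$, vanishing at both endpoints, such that
\begin{equation}\label{eq:weight}
m\,\delta=h^{N+1}\chi,\qquad |m|\le K,\qquad |m'|\le K/h .
\end{equation}
The constant $K$ depends only on $b$.
\end{lemma}

\begin{proof}
The set $G=\{\rho\ge2h\}$ is a finite union of closed intervals in $[2h,1-2h]$. If $y\in G$ and $z\in[y,y+h]$, then $\frac12|y-y_i|\le|z-y_i|\le\frac32|y-y_i|$ for every $i$. Hence~\eqref{eq:poly} gives $|b'(z)|\approx P(y)\gtrsim h^N$. Using the mean value theorem for the first estimate, we obtain
\[
|\delta|\approx hP\gtrsim h^{N+1},\qquad |\delta'|\le|\tau b'|+|b'|\lesssim P\lesssim|\delta|/h\qquad\text{on }G .
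\]
Define $m=h^{N+1}\chi/\delta$ on $G$ and $m=0$ elsewhere. This function is continuous, because $\chi=0$ on $\p G$. On $G$ we have $|m|\lesssim1$ and, almost everywhere,
\[
|m'|=\frac{h^{N+1}}{|\delta|}\,\Big|\chi'-\chi\frac{\delta'}{\delta}\Big|\lesssim\frac1h .\qedhere
\]
\end{proof}

\begin{lemma}[Poincar\'e-type inequality]\label{lem:poincare}
Every $u\in C^1([0,1];\mathbb C)$ satisfies
\[
\int\chi\,\Re(\tau u\;\bar u)\,dy\ \ge\ \tfrac12\|u\|^2-(2L+1)\,h\,\|u\|\,\|u'\| .
\]
\end{lemma}

\begin{proof}
Averaging the inequality $|u(y)|^2\le|u(z)|^2+2\|u\|\|u'\|$ over $z$ gives $\sup|u|^2\le\|u\|^2+2\|u\|\|u'\|$. Since $Lh\le\frac12$, it follows that
\[
\int\chi|u|^2\,dy\ge\|u\|^2-Lh\sup|u|^2\ge\tfrac12\|u\|^2-2Lh\|u\|\|u'\| .
\]
The difference $\tau u-u=\int_0^hu'(\cdot+s)\,ds$ has norm at most $h\|u'\|$ in $L^2(0,1-h)$. Replacing $|u|^2$ by $\Re(\tau u\;\bar u)$ therefore changes the left-hand side by at most $h\|u\|\|u'\|$.
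\end{proof}

\section{Correlation inequality}

Set $\nu_0=(2L)^{-(N+3)}$ and let $0<\nu\le\nu_0$. For $k\in2\pi\Z\setminus\{0\}$, the Fourier coefficient $g=f_k:=\int_\T f\,e^{-ikx}\,dx$ solves
\begin{equation}\label{eq:mode}
\p_tg+ikb\,g=\nu\p_{yy}g .
\end{equation}
Replacing $g$ by $\bar g$ changes the sign of $k$, so we may assume that $k>0$. Choose
\begin{equation}\label{eq:scales}
h=\Big(\frac\nu k\Big)^{\frac1{N+3}}\le\frac1{2L},\qquad
\lambda=\frac{\nu}{h^2}=kh^{N+1}=\nu^{\frac{N+1}{N+3}}k^{\frac2{N+3}},
\end{equation}
and abbreviate
\[
X(t)=\|g(\cdot,t)\|,\qquad Y(t)=h\,\|\p_yg(\cdot,t)\| .
\]
Each of the three boundary conditions gives $[\bar g\,\p_yg]_{y=0}^{y=1}=0$. Multiplying~\eqref{eq:mode} by $\bar g$, integrating, and taking real parts, we find the energy identity
\begin{equation}\label{eq:energy}
\frac{d}{dt}X^2=-2\nu\|\p_yg\|^2=-2\lambda Y^2 .
\end{equation}
The boundary conditions will not be used again. With $m$ from Lemma~\ref{lem:weight}, define
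\[
w=\tau g\;\bar g,\qquad \Phi(t)=\int m\,\Im w\,dy .
\]

\begin{proposition}[Correlation inequality]\label{prop:corr}
There is a constant $A>0$, depending only on $b$, such that
\begin{equation}\label{eq:corr}
|\Phi|\le\frac A2X^2\quad(t\ge0),\qquad\qquad \frac{d\Phi}{dt}\le-\frac\lambda4X^2+2A\lambda Y^2\quad(t>0).
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq:mode} and the product rule,
\[
\p_tw+ik\delta\,w=\nu\,\p_{yy}w-2\nu\,(\tau\p_yg)\,\p_y\bar g .
\]
Multiply by $m$, integrate, and take imaginary parts. We have $km\delta=\lambda\chi$ by~\eqref{eq:weight} and~\eqref{eq:scales}, and $m$ vanishes at the endpoints. One integration by parts thus gives
\begin{equation}\label{eq:identity}
\frac{d\Phi}{dt}=-\lambda\int\chi\,\Re w\,dy-\nu\,\Im\int\Big(m'\,\p_yw+2m\,(\tau\p_yg)\,\p_y\bar g\Big)dy .
\end{equation}
By Lemma~\ref{lem:poincare}, the first term on the right is at most $\lambda\big(-\frac12X^2+(2L+1)XY\big)$. The Cauchy--Schwarz inequality gives $\int|\p_yw|\,dy\le2XY/h$ and $\int|\tau\p_yg|\,|\p_yg|\,dy\le Y^2/h^2$. By~\eqref{eq:weight} and $\nu=\lambda h^2$, the second term is then at most $2K\lambda(XY+Y^2)$. With $B=2K+2L+1$, we conclude that
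\[
\frac1\lambda\frac{d\Phi}{dt}\le-\frac12X^2+BXY+2KY^2\le-\frac14X^2+(B^2+2K)Y^2 .
\]
Moreover, $|\Phi|\le KX^2$. Since $2K\le B^2$, both claims hold with $A=B^2$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:decay} and~\ref{thm:gevrey}}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
The functional $E=AX^2+\Phi$ is continuous for $t\ge0$ and differentiable for $t>0$. By~\eqref{eq:energy} and~\eqref{eq:corr},
\[
\frac A2X^2\le E\le\frac{3A}2X^2,\qquad \frac{dE}{dt}\le-\frac\lambda4X^2\le-\frac{\lambda}{6A}E .
\]
Hence $X(t)^2\le3e^{-\lambda t/(6A)}X(0)^2$. With $d_0=1/(12A)$, this says that
\begin{equation}\label{eq:modedecay}
\|f_k(\cdot,t)\|\le\sqrt3\,\exp\Big(-d_0\,\nu^{\frac{N+1}{N+3}}|k|^{\frac2{N+3}}\,t\Big)\|f_k(\cdot,0)\|,\qquad k\in2\pi\Z\setminus\{0\} .
\end{equation}
The mode $k=0$ vanishes, and $|k|\ge1$ for all the others. The theorem follows on squaring, summing over $k$, and using Parseval's identity.
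\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gevrey}]
If $p\ge\frac{N+3}2$ and $|k|\ge1$, then $|k|^{1/p}\le|k|^{2/(N+3)}$. Therefore~\eqref{eq:modedecay} gives
\[
\exp\Big(d_0\,\nu^{\frac{N+1}{N+3}}|k|^{\frac1p}\,t\Big)\|f_k(\cdot,t)\|\le\sqrt3\,\|f_k(\cdot,0)\| ,
\]
and we again square and sum over $k$.
\end{proof}

\begin{remark}[Unsteady profiles and variable diffusivity]\label{rem:general}
Both theorems remain true in the following two situations. Only the constant $A$, and with it $d_0$, changes.

(i) Let $b=b(y,t)$ be smooth, and suppose that
\[
|\p_yb|\approx P,\qquad|\p_t\p_yb|\lesssim\nu^{\frac{N+1}{N+3}}P
\]
uniformly in $t$ and $\nu$, for a fixed $P$ as in~\eqref{eq:poly}. Lemma~\ref{lem:weight} applies at each time, and its proof gives $|\p_t\delta|\lesssim\lambda hP\lesssim\lambda|\delta|$ on $G$. Hence $|\p_tm|\lesssim\lambda$. The identity~\eqref{eq:identity} acquires the term $\int\p_tm\,\Im w\,dy$. Since $\Im w=\Im\big((\tau g-g)\bar g\big)$, this term is $\lesssim\lambda XY$, and it is absorbed by increasing $B$.

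(ii) Replace $\p_{yy}$ by $\p_y(a\,\p_y\,\cdot\,)$, where $a\in C^\infty(\bar D)$ and $0<a_0\le a\le a_1$. The second term in~\eqref{eq:identity} becomes
\[
-\nu\,\Im\int\Big(\tau(a\,\p_yg)\,\p_y(m\bar g)+a\,\p_y\bar g\;\p_y(m\,\tau g)\Big)dy\le2a_1K\lambda\,(XY+Y^2),
\]
and~\eqref{eq:energy} becomes $\frac d{dt}X^2\le-2a_0\lambda Y^2$. The proof goes through with $A$ depending only on $b$, $a_0$, and $a_1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABN}
D.~Albritton, R.~Beekie, and M.~Novack.
Enhanced dissipation and H\"ormander's hypoellipticity.
\emph{J. Funct. Anal.}, 283(3):109522, 2022. arXiv:2105.12308.

\bibitem{Alinhac}
S.~Alinhac.
The null condition for quasilinear wave equations in two space dimensions I.
\emph{Invent. Math.}, 145(3):597--618, 2001.

\bibitem{BCZ}
J.~Bedrossian and M.~Coti~Zelati.
Enhanced dissipation, hypoellipticity, and anomalous small noise inviscid limits in shear flows.
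\emph{Arch. Ration. Mech. Anal.}, 224(3):1161--1204, 2017.

\bibitem{BHIW}
J.~Bedrossian, S.~He, S.~Iyer, and F.~Wang.
Stability threshold of nearly-Couette shear flows with Navier boundary conditions in 2D.
arXiv:2311.00141, 2023.

\bibitem{BVW}
J.~Bedrossian, V.~Vicol, and F.~Wang.
The Sobolev stability threshold for 2D shear flows near Couette.
\emph{J. Nonlinear Sci.}, 28(6):2051--2075, 2018.

\bibitem{CobleHe}
D.~Coble and S.~He.
A note on enhanced dissipation and Taylor dispersion of time-dependent shear flows.
arXiv:2309.15738, 2023.

\bibitem{CKRZ}
P.~Constantin, A.~Kiselev, L.~Ryzhik, and A.~Zlato\v s.
Diffusion and mixing in fluid flow.
\emph{Ann. of Math. (2)}, 168(2):643--674, 2008.

\bibitem{CZD}
M.~Coti~Zelati and T.~D. Drivas.
A stochastic approach to enhanced diffusion.
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 22(2):811--834, 2021.

\bibitem{CZG}
M.~Coti~Zelati and T.~Gallay.
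Enhanced dissipation and Taylor dispersion in higher-dimensional parallel shear flows.
\emph{J. Lond. Math. Soc. (2)}, 108(4):1358--1392, 2023. arXiv:2108.11192.

\bibitem{CZHV}
M.~Coti~Zelati, M.~Hairer, and D.~Villringer.
A stochastic RAGE theorem and enhanced dissipation for transport noise.
arXiv:2507.11422, 2025.

\bibitem{DMS}
J.~Dolbeault, C.~Mouhot, and C.~Schmeiser.
Hypocoercivity for linear kinetic equations conserving mass.
\emph{Trans. Amer. Math. Soc.}, 367(6):3807--3828, 2015.

\bibitem{GLM}
V.~Gardner, K.~L. Liss, and J.~C. Mattingly.
A pathwise approach to the enhanced dissipation of passive scalars advected by shear flows.
arXiv:2410.05657, 2024.

\bibitem{He}
S.~He.
Localized enhanced dissipation: a hypocoercivity approach.
arXiv:2603.14657, 2026.

\bibitem{Herau}
F.~H\'erau.
Hypocoercivity and exponential time decay for the linear inhomogeneous relaxation Boltzmann equation.
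\emph{Asymptot. Anal.}, 46(3--4):349--359, 2006.

\bibitem{Hormander}
L.~H\"ormander.
Hypoelliptic second order differential equations.
\emph{Acta Math.}, 119:147--171, 1967.

\bibitem{Villani}
C.~Villani.
Hypocoercivity.
\emph{Mem. Amer. Math. Soc.}, 202(950), 2009.

\bibitem{Villringer}
D.~Villringer.
Enhanced dissipation via the Malliavin calculus.
arXiv:2405.12787, 2024.

\bibitem{Wei}
D.~Wei.
Diffusion and mixing in fluid flow via the resolvent estimate.
\emph{Sci. China Math.}, 64(3):507--518, 2021.

\end{thebibliography}

\end{document}
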